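\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Action-angle coordinates on Hamiltonian manifolds of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Alekseev--Hoffman--Lane--Li and Hoffman--Lane, compact multiplicity free spaces have equivariant action-angle coordinates which account for all of their volume and whose actions range over a convex set. We study how far the multiplicity free hypothesis can be dropped.

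We construct one equivariant chart with convex domain and image of full measure on every compact Hamiltonian $K$-manifold with an invariant K\"ahler structure. There is no condition on the complexity, the isotropy or the K\"ahler class. In complexity one we give a necessary and sufficient condition, and the domain is a polytope.

For an arbitrary compact Hamiltonian $K$-manifold we compute the supremum of the volumes of equivariant charts with convex domain. The only obstructions are the Brunn--Minkowski inequality and the existence of a section of the moment map. An example shows that, even when both obstructions vanish, no fixed convex body need realize the supremum.
\end{abstract}

\tableofcontents

\section{Introduction}

Darboux's theorem provides small standard charts on every symplectic manifold. It does not say how much of the manifold one chart of a prescribed kind can cover. We study this question for action-angle charts with convex domain, in the presence of a compact symmetry group.

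Let $\T^n=\R^n/\Z^n$. An \emph{action-angle chart} on a symplectic $2n$-manifold is a symplectic embedding of
\[
(\Delta\times\T^n,\ \omega_{\rm std}=\textstyle\sum dx_i\wedge d\varphi_i),
\]
where the \emph{domain} $\Delta\subset\R^n$ is open. Toric manifolds have dense charts with convex domain. So do manifolds with a complete Gelfand--Zeitlin system \cite{GS} or a suitable toric degeneration \cite{HK}.

Throughout, $K$ is a compact connected Lie group with maximal torus $T$, and $(M,\omega,\mu)$ is a compact connected Hamiltonian $K$-manifold of dimension $2n$. Let $P=\mu(M)\cap\mathfrak t_+^*$ be the Kirwan polytope and $\mathring P$ its relative interior. The \emph{complexity} $c$ is half the dimension of the reduced spaces over $\mathring P$; multiplicity free means $c=0$. On a dense open subset of $M$, the Thimm torus and the maximal torus define an action of $T\times T$ with moment map
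\[
\Phi=(\mathcal S\circ\mu,\ \mathrm{pr}_{\mathfrak t^*}\circ\mu),
\]
where $\mathcal S\colon\mathfrak k^*\to\mathfrak t^*_+$ is the quotient map. A chart is \emph{equivariant} if it intertwines this action with an action by translations of $\T^n$.

Write $\Delta(\delta)$ for the set of points of $\Delta$ at distance more than $\delta$ from $\partial\Delta$. Alekseev, Hoffman, Lane and Li \cite[Theorem 1.1]{AHLL} treated the case where $c=0$ and the principal isotropy group lies in $T$. They found a convex polytope $\Delta_M$ of volume $\Vol(M)$ such that every $\Delta_M(\delta)$ is the domain of an equivariant chart. Hoffman and Lane \cite{HL} removed the isotropy condition and obtained one dense chart. Their construction applies to all $M$, but it produces a torus action of complexity $c$, so it gives coordinates only when $c=0$.

For $c>0$, the closest results concern polarized projective manifolds. Harada and Kaveh \cite{HK} obtain a dense chart under a finite generation hypothesis. Kaveh \cite{Kav2} and Witt Nystr\"om \cite{WN} obtain non-equivariant exhaustions without it.

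Our first result extends the chart theorems of \cite{AHLL,HL} to positive complexity.

\begin{theorem}\label{A}
Assume one of the following.
\begin{enumerate}
\item[(i)] The form $\omega$ is K\"ahler for some $K$-invariant complex structure.
\item[(ii)] We have $c\le1$, and $\mu$ has a continuous section over $\mathring P$ with values in principal $K$-orbits.
\end{enumerate}
Then there are a convex body $\Delta_M\subset\R^n$ and an equivariant chart
\[
(\mathring\Delta_M\times\T^n,\omega_{\rm std})\hookrightarrow(M,\omega)
\]
whose image has full measure. In case (ii), $\Delta_M$ is a polytope. The section in (ii) exists automatically if $c=0$ or $\dim P\le1$, and for every $c$ its existence is necessary for the conclusion.
\end{theorem}

Case (i) includes non-projective manifolds and irrational classes. It applies, for instance, to any product of coadjoint orbits under any closed connected subgroup.

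The second result needs no K\"ahler structure and no bound on $c$. Let $B$ be the relative interior of the polytope $\Phi(M)$. Let $v$ be the continuous density on $B$ of the Duistermaat--Heckman measure of $\Phi$, and put $d=n-\dim B$. We assume $d\ge1$, since otherwise $c=0$. Call a compact convex set $Q\subset B$ \emph{liftable} if $\Phi$ has a continuous section over $Q$ with values in principal $T\times T$-orbits.

\begin{theorem}\label{B}
The supremum of the volumes of the equivariant charts on $M$ with convex domain equals
\begin{equation}\label{sup}
\sup\Big\{\int_Qf^d\ :\ Q\text{ liftable},\ f\text{ continuous and concave on }Q,\ 0<f\le v^{1/d}\Big\}.
\end{equation}
It is unchanged if only interiors of polytopes are allowed as domains. It equals $\Vol(M)$ if and only if $v^{1/d}$ is concave and every compact convex subset of $B$ is liftable.
\end{theorem}

Concavity can fail, by an example of Karshon \cite{Kar}. One would like to know whether liftability can fail too, and whether the two conditions together imply the conclusion of \cite[Theorem 1.1]{AHLL}, in which the convex set is fixed. The third result answers both questions.

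\begin{theorem}\label{C}
\begin{enumerate}
\item[(a)] There is an $M$ of dimension $8$, with $K=\T^3$ and $c=1$, for which $v$ is concave but \eqref{sup} is smaller than $\Vol(M)$.
\item[(b)] There is an $M$ of dimension $22$, with $K=\T^2$, for which \eqref{sup} equals $\Vol(M)$, but no open convex set $\Delta\subset B\times\R^9$ of volume $\Vol(M)$ has the following property: every $\Delta(\delta)$ is the domain of an equivariant chart whose moment map is the projection to $B$.
\end{enumerate}
\end{theorem}

Three points remain open. Unlike \cite{HL}, we do not show that the action variables extend continuously to $M$. In Theorem~\ref{A}(i) with $c\ge2$, we do not show that $\Delta_M$ can be a polytope. Finally, for $c\ge2$ we do not characterize the non-K\"ahler manifolds for which the conclusion of Theorem~\ref{A} holds.

\subsection{Methods}

\subsubsection{Moving toric regions}
We change the symplectic form of each reduced space so that it becomes standard on a family of tori, and let these tori move to infinity in logarithmic coordinates. The allowed changes form a convex set, so they can be patched over the moment polytope and over time. The Moser vector field then follows the tori exactly. Thus the charts obtained at different times agree and define a single chart.

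The local change of form is Witt Nystr\"om's maximum construction \cite{WN}. Its input comes from string polytopes \cite{Li,BZ,Kav1} and from the transcendental Okounkov bodies of Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang \cite{DRWXZ}. Convex bodies fibered over a moment polytope go back to Okounkov \cite{Ok}. A related passage from a family of embeddings to one embedding is due to Pelayo and V\~u Ng\d{o}c \cite{PV}.

\subsubsection{Folding in families}
Schlenk \cite{Sch} proved that thin polydiscs asymptotically fill every connected symplectic manifold of finite volume. For Theorem~\ref{B} we carry out his scheme of cubes, connecting arcs and multiple folding on all reduced spaces at once. The new difficulty is that their topology changes with the parameter.

\subsubsection{Obstructions}
Theorem~\ref{C}(a) is a degree argument, on a manifold modelled on the spaces with non-trivial painting of Karshon and Tolman \cite{KT}. In (b), the Hessian of $v^{1/d}$ degenerates along a line. This forces the slices of $\Delta$ along the line to shrink at the same rate in all directions, which contradicts non-squeezing.

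\subsection{Structure of the paper}
Section~\ref{back} collects background. Section~\ref{moser} develops the Moser argument. Sections~\ref{secA}, \ref{secB} and \ref{secC} prove Theorems~\ref{A}, \ref{B} and \ref{C}. The last two sections use no complex geometry.

\section{Background}\label{back}

The statements used most often below are Lemma~\ref{tight} on reduced spaces, Lemma~\ref{interp} on K\"ahler quotients at different levels, and the volume formulas of Theorems~\ref{string} and \ref{okounkov}. Our conventions are $\iota_\xi\omega=-d\langle\mu,\xi\rangle$, $\Vol=\int\omega^n/n!$ and $d^c=(\partial-\bar\partial)/4\pi\sqrt{-1}$. We abbreviate $\sum x_i\,d\varphi_i$ to $x\,d\varphi$.

\subsection{Hamiltonian torus manifolds}

\begin{definition}
A \emph{proper torus manifold} is a connected symplectic manifold $W$ of dimension $2k+2d$ with an effective Hamiltonian action of $A=\T^k$, whose moment map $\lambda$ is proper as a map onto an open convex set $B\subset\R^k$. We write $X$ for the quotient of the free locus by $A$, and $(X_\lambda,\omega_\lambda)$ for the fibers of the submersion $X\to B$. We put $v(\lambda)=\Vol(X_\lambda)$.

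A \emph{chart on $W$} with domain $\Delta\subset B\times\R^d$ is a symplectic embedding of $\Delta\times A\times\T^d$ under which $\lambda$ becomes the projection to $B$. It is automatically equivariant.
\end{definition}

Let $\theta$ be the angle coordinates on $A$. Over a contractible open set $N\subset X$ we have $W\cong N\times A$, and $\omega-d(\lambda\,d\theta)$ is closed and basic. Hence
\begin{equation}\label{prim}
\omega=d(\lambda\,d\theta+\gamma),\qquad\gamma\in\Omega^1(N).
\end{equation}

\begin{lemma}\label{tight}
Each $X_\lambda$ is non-empty and connected. For compact $Q\subset B$ and $\eta>0$, there is a compact $C\subset X$ with $\Vol(X_\lambda\setminus C)<\eta$ for all $\lambda\in Q$. The function $v$ is positive and continuous, and it is the Duistermaat--Heckman density.
\end{lemma}

\begin{proof}
The moment map is open and has connected levels \cite{LMTW}. Consider the local model $(A\times_H\C^l)\times\mathfrak h^0$ at an orbit, where $H\subset\T^l$. By openness, the weights of $H$ satisfy a linear relation with all coefficients positive. So the level through the orbit contains nearby points with all $z_i\ne0$, and these are free. Therefore $X_\lambda$ is the dense stratum of the reduced space, which is connected \cite{SL}.

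The reduced spaces of the model are toric. Their moment images are the intersections of the orthant $\{t_i=\pi|z_i|^2\ge0\}$ with parallel $d$-planes, and by the positive relation no $t_i$ is constant on these planes. So the part of $X_\lambda$ where $z$ is bounded and $\min t_i<\eps$ has volume $O(\eps)$, uniformly in $\lambda$. Finitely many models cover the preimage of $Q$, which gives $C$. Continuity of $v$ follows, and the last claim is Fubini's theorem.
\end{proof}

\begin{lemma}\label{lift}
Let $B'\subset B$ be open and convex, and let $\Omega\subset B'\times\C^d$ be an open set whose slices $\Omega_\lambda$ are polydiscs centered at $0$. A smooth family of symplectic embeddings $\Omega_\lambda\to X_\lambda$ gives a chart on $W$ with domain
\[
\{(\lambda,\pi|z_1|^2,\dots,\pi|z_d|^2):(\lambda,z)\in\Omega,\ \text{all }z_i\ne0\}.
\]
In particular, $W\cong B\times A$ if $d=0$.
\end{lemma}

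\begin{proof}
Use \eqref{prim} with $N=\Omega$, and put $y_i=\pi|z_i|^2$. The form $\gamma-y\,d\varphi$ is smooth and closed on each polydisc. After subtracting the differential of its fiberwise primitive, we have $\gamma=y\,d\varphi+u\,d\lambda$ for a smooth map $u\colon\Omega\to\R^k$. Then $\omega=d\lambda\wedge d(\theta-u)+dy\wedge d\varphi$.
\end{proof}

\subsection{Hamiltonian $K$-manifolds}\label{cross}

We use the principal cross-section theorem \cite{LMTW}. Let $\sigma$ be the open face of $\mathfrak t_+^*$ containing $\mathring P$, and let $K_\sigma$ be its stabilizer. The group $K_\sigma$ acts on $W=\mu^{-1}(\mathring P)$ through a torus $A=K_\sigma/L$, and $W$ is a proper torus manifold over $\mathring P$ with $d=c$. Its free points are those which lie on principal $K$-orbits.

The induced Hamiltonian space $K\times_{K_\sigma}W$ is an open subset of $M$ of full measure, and the Thimm action is $t*[g,w]=[g,tw]$. The coadjoint orbits $\mathcal O_\lambda$, $\lambda\in\sigma$, are one flag manifold $\F=K/K_\sigma$ of $G=K^\C$, with base point $o$. Their K\"ahler forms depend linearly on $\lambda$.

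There is a second proper torus manifold in $M$. By Kostant's convexity theorem, $\Phi(M)$ consists of the pairs $(\lambda,\nu)$ with $\lambda\in P$ and $\nu$ in the convex hull of the Weyl orbit of $\lambda$. This is a convex polytope. The fibers of $\Phi$ are connected, because those of $\mu$ and of $\mathcal O_\lambda\to\mathfrak t^*$ are. So the preimage $\widehat W$ of the relative interior of $\Phi(M)$ is a proper torus manifold for the effective quotient of $T\times T$. It has full measure in $M$. Up to integral affine changes of coordinates, the equivariant charts on $M$ with connected domain are the charts on $\widehat W$. The symbols $B,v,d$ in Theorem~\ref{B} refer to $\widehat W$.

\subsection{K\"ahler quotients}\label{git}

Suppose that $M$ has an invariant K\"ahler structure, and let $W$ be the cross-section. For $\lambda\in\mathring P$, the compact holomorphic $G$-manifold $\widetilde M=M\times\overline\F$ has a K\"ahler form $\tilde\omega_\lambda$ with moment map $\tilde\mu_\lambda(m,go)=\mu(m)-g\lambda$, $g\in K$. Both are affine in $\lambda$.

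The zero level is $K\cdot(\mu^{-1}(\lambda)\times\{o\})$. The stabilizer and symplectic slice at $(w,o)$ are those of $w$ in the $K_\sigma$-manifold $W$, so $L$ acts trivially on the slice. The holomorphic slice theorem and Kempf--Ness theory \cite{Kir,Sj,HHL} therefore give the following.

\begin{enumerate}
\item[(K1)] Let $U_\lambda$ be the union of the $G$-orbits which meet $\tilde\mu_\lambda^{-1}(0)$ and have stabilizer conjugate to $L^\C$. It is open, and $U_\lambda/G=X_\lambda$. The quotient map $q_\lambda$ is a holomorphic submersion for a complex structure $J_\lambda$ making $\omega_\lambda$ K\"ahler.
\item[(K2)] There is a smooth $K$-invariant function $\rho_\lambda\le0$ on $U_\lambda$ which vanishes on the zero level, tends to $-\infty$ at infinity in each orbit, and satisfies
\[
d^c\rho_\lambda(\xi_{\widetilde M})=-\langle\tilde\mu_\lambda,\xi\rangle\quad(\xi\in\mathfrak k),\qquad\tilde\omega_\lambda+dd^c\rho_\lambda=q_\lambda^*\omega_\lambda.
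\]
On each orbit, $-\rho_\lambda$ is the Kempf--Ness function normalized to have minimum zero.
\item[(K3)] If $\lambda$ is a regular value of $\mu|_W$, then $G\cdot\tilde\mu_\lambda^{-1}(0)$ is the semistable set, which is Zariski open. Its orbit space is a compact K\"ahler orbifold $M_\lambda$, in which $X_\lambda$ is Zariski open and dense. The quotient map sends invariant analytic sets to analytic sets.
\end{enumerate}

The map $(g,w)\mapsto(\mu(w),g\cdot(w,o))$, for $g\in G$ and $w\in W$ free, is a submersion to $\mathring P\times\widetilde M$. Hence $q_\lambda$ and $J_\lambda$ depend smoothly on $\lambda$.

\begin{lemma}\label{interp}
Let $\lambda=\sum t_j\lambda_j$ be a convex combination in $\mathring P$, and put $U=\bigcap_jU_{\lambda_j}$. Then $U\subset U_\lambda$. The function $h=\sum t_j\rho_{\lambda_j}-\rho_\lambda$ descends to $U/G$, where $h\le0$ and $\omega_\lambda+dd^ch=\sum t_j\omega_{\lambda_j}$.
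\end{lemma}

\begin{proof}
The function $\sum t_j\rho_{\lambda_j}$ attains a maximum on each orbit in $U$. At a maximum, $\tilde\mu_\lambda=\sum t_j\tilde\mu_{\lambda_j}$ vanishes by (K2). So the orbit lies in $U_\lambda$. By (K2), $dh$ and $d^ch$ vanish on the vector fields of $\mathfrak k$, so $h$ is $G$-invariant. Evaluating on $\tilde\mu_\lambda^{-1}(0)$ gives $h\le0$. The last identity follows from (K2) and $\tilde\omega_\lambda=\sum t_j\tilde\omega_{\lambda_j}$.
\end{proof}

\subsection{Exponents, string cones and Okounkov bodies}

Write $z_i=e^{x_i/2+2\pi\sqrt{-1}\varphi_i}$ on $(\C^\times)^d$, so that $d^cx_i=d\varphi_i$. Fix a sign, and put $\xi(s)=\pm(s^d,s^{d-1},\dots,s)$.

\begin{definition}\label{exponent}
A function $u$ has \emph{exponent} $y\in\R^d$ if there is a constant $c_0$ such that, for every $R$ and all $s\ge s(R)$, the function is defined on $\{|x-\xi(s)|\le R\}$ and satisfies $|u-\langle y,x\rangle|\le c_0$ there.
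\end{definition}

Let $f_1,\dots,f_l$ be non-zero polynomials (sign $+$) or non-zero holomorphic germs at $0$ (sign $-$). On the sets above, the ratio of $f_i$ to its lexicographically largest (respectively smallest) term tends uniformly to $1$ as $s\to\infty$. To see this, factor out the extreme power of $z_1$ and use induction on $d$. Thus these sets eventually avoid any given hypersurface, and the exponent of $\log\sum|f_i|^2$ is the largest (respectively smallest) multi-index occurring in the $f_i$.

Let $(i_1,\dots,i_m)$ be a reduced word for the shortest element in the coset of $w_0$ modulo the Weyl group of $K_\sigma$. Let $F_i$ be the negative Chevalley generators, and put $n(z)=\exp(z_1F_{i_1})\cdots\exp(z_mF_{i_m})$. The Bott--Samelson map $z\mapsto n(z)o$ is a $T$-equivariant birational morphism from $\C^m$ to the big cell $\mathcal B\subset\F$.

For integral $\lambda\in\sigma$, we identify $\mathcal O_\lambda$ with the orbit of the highest weight line $[v_\lambda]\in\mathbb P(V_\lambda)$. Its K\"ahler form has the potential $\kappa_\lambda=\log\|nv_\lambda\|^2$ on $\mathcal B$, and this extends linearly to all $\lambda\in\sigma$. For $0\ne f\in V_\lambda^*$, let $\nu(f)$ be the largest multi-index in the polynomial $f(n(z)v_\lambda)$.

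\begin{theorem}[\cite{Kav1,Li,BZ}]\label{string}
The closure $\mathcal C$ of the set of positive multiples of the pairs $(\lambda,\nu(f))$ is a convex polyhedral cone. Its slice over $\lambda\in\sigma$ has volume $\Vol(\mathcal O_\lambda)$.
\end{theorem}

Indeed, $\nu$ is the string parametrization for any reduced word of $w_0$ extending ours, because the additional factors fix $v_\lambda$. The slice over an integral $\lambda$ has $\dim V_\lambda$ lattice points. The volume formula follows by Riemann--Roch, homogeneity and continuity.

A closed positive $(1,1)$-current has \emph{analytic singularities} if its local potentials have the form $r\log\sum|f_i|^2+O(1)$, with $r\in\mathbb Q_{>0}$ and $f_i$ holomorphic.

\begin{theorem}[{\cite[Theorem 1.1]{DRWXZ}}]\label{okounkov}
Let $\alpha$ be a big class on a compact connected K\"ahler manifold of dimension $d$. Fix a complete flag of submanifolds, given near its last point by $\{z_1=\dots=z_i=0\}$. Consider the exponents (sign $-$) at this point of the local potentials of the positive currents in $\alpha$ with analytic singularities. Their closure is a convex body of volume $\mathrm{vol}(\alpha)/d!$.
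\end{theorem}

\section{Charts from moving toric regions}\label{moser}

Proposition~\ref{machine} reduces the construction of a chart to a condition on the individual reduced spaces. Lemma~\ref{glue} verifies the condition using plurisubharmonic functions.

Let $W$ be a proper torus manifold. Fix the following data:
\begin{itemize}
\item a smooth family of almost complex structures $J_\lambda$ on $X_\lambda$, tamed by $\omega_\lambda$;
\item $N$, $\theta$ and $\gamma$ as in \eqref{prim};
\item coordinates $(\lambda,x,\varphi)$ identifying an open subset $N'\subset N$ with an open subset of $B\times\R^d\times\T^d$.
\end{itemize}
For $C\subset B\times\R^d$ put
\[
C^s=\{(\lambda,x,\varphi):(\lambda,x-\xi(s))\in C\},\qquad b_s=(x-\xi(s))\,d\varphi-\gamma\in\Omega^1(N').
\]

\begin{definition}
A compact set $C$ is \emph{admissible} if the following holds for all sufficiently large $s$. We have $C^s\subset N'$, and for every $\lambda$ there is a compactly supported $1$-form $a$ on $X_\lambda$ such that $\omega_\lambda+da$ tames $J_\lambda$ and $a=b_s|_{X_\lambda}$ near $C^s\cap X_\lambda$.
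\end{definition}

\begin{proposition}\label{machine}
If every compact subset of an open set $\Delta\subset B\times\R^d$ is admissible, then $\Delta$ is the domain of a chart on $W$. Suppose also that a torus acts on $W$, commutes with $A$, preserves $\omega,\lambda,J_\lambda,\gamma,N'$ and $x$, and translates $(\theta,\varphi)$. Then the chart can be chosen equivariant for this torus.
\end{proposition}

\begin{proof}
Exhaust $\Delta$ by compact sets $C_i\subset\mathring C_{i+1}$. Choose $1<s_1<s_2<\cdots\to\infty$ so that the condition for $C_i$ holds when $s\ge s_i$. The set
\[
E=\textstyle\bigcup_i\{(p,s):s\ge s_i,\ p\in C_i^s\}\subset X\times[0,\infty)
\]
is proper over $[0,\infty)$. We construct a smooth family $a_s\in\Omega^1(X)$ such that:
\begin{itemize}
\item $a_0=0$, and $a_s=b_s$ near $E$;
\item $\omega_\lambda+da_s|_{X_\lambda}$ tames $J_\lambda$;
\item the support of the family is proper over $B\times[0,\infty)$.
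\end{itemize}

Fix $(\lambda_0,s_0)$. If the fiber of $E$ over this point is empty, the zero form works for nearby $(\lambda,s)$. Otherwise take the form $a$ given by admissibility, and extend it to a compactly supported form $\tilde a$ on $X$. Choose $\zeta\in C_c^\infty(N')$ equal to $1$ near that fiber of $E$, with $a=b_{s_0}$ on $X_{\lambda_0}\cap\supp\zeta$. The family $\zeta b_s+(1-\zeta)\tilde a$ restricts to $a$ at $(\lambda_0,s_0)$. It works for nearby $(\lambda,s)$, because taming is an open condition and $E$ is proper.

Combine these local solutions by a partition of unity on $B\times[0,\infty)$, using only the zero form near $s=0$. The coefficients are constant on each $X_\lambda$ and the conditions are convex, so this gives $a_s$. If there is an additional torus, average over it.

The forms $\omega_s=\omega+da_s$ on the free locus have moment map $\lambda$ and non-degenerate reduced forms. Hence they are symplectic. Define $Z_s$ by $\iota_{Z_s}\omega_s=-\dot a_s$. Since $\dot a_s$ is basic, $Z_s$ preserves $\lambda$. By the support condition its flow $f_s$ exists for all $s\ge0$, and $f_s^*\omega_s=\omega$.

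Near $E$ we have $\omega_s=d\lambda\wedge d\theta+dx\wedge d\varphi$ and $\dot a_s=-\dot\xi\,d\varphi$. Thus $Z_s=\dot\xi\,\partial_x$ there. Put
\[
j_s(\lambda,y,\theta,\varphi)=(\lambda,y+\xi(s),\theta,\varphi).
\]
Over $\mathring C_i$, the symplectic embedding $f_s^{-1}\circ j_s$ is then independent of $s\ge s_i$. These embeddings fit together to give the chart.
\end{proof}

A \emph{barrier} on a K\"ahler manifold $(Y,\omega)$ is a quasi-plurisubharmonic function $\phi$ such that $\omega+dd^c\phi$ dominates a continuous positive form and all the sets $\{\phi\ge t\}$ are compact.

\begin{lemma}\label{glue}
Suppose that $(X_\lambda,\omega_\lambda,J_\lambda)$ is K\"ahler, the coordinates $z$ are holomorphic, and $N\cap X_\lambda$ is simply connected and carries a potential $\kappa_\lambda$ of $\omega_\lambda$. Let $C$ be compact. For each non-empty slice $C_\lambda$, suppose given finitely many barriers $\phi_j$ on an open set $Y\subset X_\lambda$ such that:
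\begin{itemize}
\item $\kappa_\lambda+\phi_j$ has an exponent $y_j$ with $|y_j|\le\rho$;
\item the convex hull of the $y_j$ contains the $\eps$-neighborhood of $C_\lambda$.
\end{itemize}
If $\eps>0$, $\rho$, and the constants $c_0,s(R)$ of Definition~\ref{exponent} are independent of $\lambda$, then $C$ is admissible.
\end{lemma}

\begin{proof}
Put $m=\rho^2+c_0+4$ and $R=2(m+c_0+3)/\eps>\rho$. Fix $\lambda$ and $s\ge s(R)$, and write $x$ for $x-\xi(s)$. Add constants to the $\phi_j$ so that $|\kappa_\lambda+\phi_j-\langle y_j,x\rangle|\le c_0$ on $Z=\{|x|\le R\}$. Let $h(x)=\max_j\langle y_j,x\rangle$.

Choose an open convex polytope $\Pi\supset C_\lambda$ whose $\eps/2$-neighborhood lies in the convex hull of the $y_j$. Choose a smooth convex function $b\ge0$ on $\Pi$ which vanishes near $C_\lambda$ and tends to infinity at $\partial\Pi$. The Legendre transform $g$ of $|y|^2/2+b$ is smooth on $\R^d$ with positive definite Hessian. It equals $|x|^2/2$ near $C_\lambda$, and $g\le h-\eps|x|/2$.

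Choose $t$ with $\phi_j>t+3$ on $Z$ for all $j$. The function $\psi_1=\max(\phi_1,\phi_2,\dots,t-3)$ is bounded, strictly $\omega_\lambda$-plurisubharmonic, and equal to $t-3$ outside a compact set. Let $Y'\Subset Y$ be a neighborhood of this set. By \cite[Theorem 2]{BK}, near $\overline{Y'}$ the function $\psi_1$ is a decreasing limit of smooth functions, with arbitrarily small loss of positivity. So there is a smooth strictly $\omega_\lambda$-plurisubharmonic function $\psi_2\ge\psi_1$ with
\[
\psi_2<t-2\ \text{ near }\partial Y',\qquad h-c_0\le\kappa_\lambda+\psi_2<h+c_0+1\ \text{ on }Z.
\]

Put $\phi_0=g+m-\kappa_\lambda$ on $Z$. By the choice of $m$ and $R$, we have $\phi_0>\psi_2+2$ near $\{x\in C_\lambda\}$ and $\phi_0<\psi_2-2$ near $\partial Z$. The regularized maximum of $\phi_0$, $\psi_2$ and $t$ is therefore a smooth function $\psi$ on $X_\lambda$. It is constant outside $Y'$, equals $\phi_0$ near $\{x\in C_\lambda\}$, and satisfies $\omega_\lambda+dd^c\psi>0$.

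Near $\{x\in C_\lambda\}$ we get $d^c\psi=x\,d\varphi-d^c\kappa_\lambda$. The form $d^c\kappa_\lambda-\gamma$ is exact on $N\cap X_\lambda$. Adding to $d^c\psi$ the differential of a cut-off primitive of it gives the required form $a$.
\end{proof}

\section{Main Results: Construction of action-angle coordinates}\label{secA}

We prove Theorem~\ref{A}. Charts are built separately on a model space and on the cross-section $W$, and then combined. In this section $B=\mathring P$.

\medskip\noindent\textbf{Step 1 (the model space):}
Let $W_0=K\times_{K_\sigma}(B\times A)$. For the Thimm action this is a proper torus manifold with free action and reduced spaces $\mathcal O_\lambda$. We show that it has a $T$-equivariant chart with domain
\[
\Delta_0=\{(\lambda,y)\in\mathring{\mathcal C}:\lambda\in B\}.
\]
Such a chart is also provided by \cite{HL}; we include a short proof.

Take $N=B\times\mathcal B$, the sign $+$, and the Bott--Samelson coordinates $z$ on the $T$-invariant Zariski open set where they define an embedding. The Iwasawa decomposition gives a section of $K\to\F$ over $\mathcal B$ which is equivariant for conjugation by $T$. In the resulting trivialization, $T$ translates $\theta$ and $\varphi$. Average $\gamma$ over $T$.

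Let $\lambda\in\sigma$ be integral, $0\ne f\in V_\lambda^*$ and $0<\eta<1$. Then
\[
\phi([u])=(1-\eta)\log\big(|f(u)|^2/\|u\|^2\big)
\]
is a barrier on $\mathcal O_\lambda$. The function $\kappa_\lambda+\phi=(1-\eta)\log|f(n(z)v_\lambda)|^2+\eta\kappa_\lambda$ has an exponent, which tends to $\nu(f)$ as $\eta\to0$. We may also multiply $\lambda$ and $\phi$ by a common positive number.

Hence any compact $C\subset\Delta_0$ lies in the interior of the convex hull of finitely many pairs $(\lambda_j,y_j)$, where $y_j$ is the exponent of $\kappa_{\lambda_j}+\phi_j$ and $\phi_j$ is a barrier on $\mathcal O_{\lambda_j}$. Each vertex of the slice of this hull over $\lambda$ is a convex combination $\sum t_jy_j$ with $\sum t_j\lambda_j=\lambda$. It is the exponent of $\kappa_\lambda+\sum t_j\phi_j$, and $\sum t_j\phi_j$ is a barrier on $\mathcal O_\lambda$. The constants are uniform because there are finitely many $\phi_j$.

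Lemma~\ref{glue} and Proposition~\ref{machine} now give the chart. By Theorem~\ref{string}, its image has full measure and $\Delta_0$ is the interior of a polytope.

\medskip\noindent\textbf{Step 2 (the cross-section in case (ii)):}
We construct a chart on $W$ of full measure with convex domain $\Delta_1$. If $c=0$, each reduced space is one free orbit by the proof of Lemma~\ref{tight}. So $X=B$, and Lemma~\ref{lift} gives $W\cong B\times A$. We take $\Delta_1=B$.

Let $c=1$. The singular values of $\mu|_W$ lie in finitely many hyperplanes, and $v$ is locally affine off them by the Duistermaat--Heckman theorem. Over a generic point of such a hyperplane, the fixed set of the corresponding circle has complex codimension two, with one positive and one negative weight. By the wall-crossing formula \cite{GLS}, the slope of $v$ can only drop there. (This is the argument of Cho and Kim \cite{CK}, which is local on $B$.) So $v$ is concave and piecewise affine, and
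\[
\Delta_1=\{(\lambda,y):\lambda\in B,\ 0<y<v(\lambda)\}
\]
is the interior of a polytope.

Smooth the given section of $X\to B$. Let $N\cong B\times\C$ be a tubular neighborhood of it, with oriented fiber coordinate $z$. Take the sign $-$ and any compatible $J_\lambda$.

Let $C\subset\Delta_1$ be compact, and fix $s$ and $\lambda$. Then $C_\lambda\subset[y_0,y_1]\subset(0,v(\lambda))$ for some $y_0,y_1$. Choose an area form $\omega'$ on $X_\lambda$ such that:
\begin{itemize}
\item $\omega'=\omega_\lambda$ outside a compact set, and the total area is $v(\lambda)$;
\item $\omega'=dx\wedge d\varphi$ near the annulus $y_0\le x-\xi(s)\le y_1$;
\item the disc inside the annulus has area $y_0$.
\end{itemize}
Since $X_\lambda$ is connected, $\omega'=\omega_\lambda+da$ with $a$ compactly supported. By Stokes' theorem $a-b_s$ is exact near the annulus, so we may arrange $a=b_s$ there. Thus $C$ is admissible, and Proposition~\ref{machine} gives the chart.

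\medskip\noindent\textbf{Step 3 (the cross-section in case (i)):}
By Step 2 we may assume $c\ge1$. Let $\Lambda\subset B$ be a countable dense set of regular values. By (K3) and Baire's theorem there is a point $p\in\bigcap_{\lambda\in\Lambda}U_\lambda$. Take a holomorphic ball $S\subset\widetilde M$ of dimension $c$, centered at $p$ and transverse to $Gp$.

Every compact subset of $B$ lies in the convex hull of finitely many points of $\Lambda$. So by Lemma~\ref{interp}, the map $(\lambda,u)\mapsto q_\lambda(u)$ identifies a neighborhood of $B\times\{p\}$ in $B\times S$, whose slices are balls, with an open set $N\subset X$. Choose potentials $\tilde\kappa_\lambda$ of $\tilde\omega_\lambda|_S$ which are affine in $\lambda$. By (K2), $\kappa_\lambda=\tilde\kappa_\lambda+\rho_\lambda$ is a potential of $\omega_\lambda$. We use the sign $-$ and the blow-up coordinates $u=(z_1z_2,\dots,z_1z_c,z_1)$ on $S$.

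For $\lambda\in\Lambda$, the space underlying $M_\lambda$ is a compact K\"ahler space \cite{Va}. Resolve its singularities and blow up $q_\lambda(p)$. This gives a compact K\"ahler manifold $M'_\lambda$, in which the equations $z_1=\dots=z_i=0$ define a flag of linear subspaces of the last exceptional divisor.

The pullback of $\omega_\lambda$ to $M'_\lambda$ is a positive current with continuous local potentials. Its class $\alpha_\lambda$ is therefore big, of volume $c!\,v(\lambda)$ \cite{BEGZ}. Theorem~\ref{okounkov} gives a convex body $O_\lambda\subset\R^c$ of volume $v(\lambda)$. Let $\Delta_1$ be the interior of the convex hull of $\bigcup_{\lambda\in\Lambda}\{\lambda\}\times O_\lambda$. Its slices have volume at least $v(\lambda)$ for $\lambda\in\Lambda$, and by continuity for all $\lambda\in B$. So a chart with domain $\Delta_1$ necessarily has full measure.

Let $C\subset\Delta_1$ be compact. It lies in the interior of the convex hull of finitely many points $(\lambda_j,y_j)$, where $\lambda_j\in\Lambda$ and $y_j$ is the exponent of a positive current in $\alpha_{\lambda_j}$. Put
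\[
Y=\Big(\big(\textstyle\bigcap_jU_{\lambda_j}\big)\setminus Gp\Big)\big/G.
\]
By (K3), $Y$ is Zariski open in every $M'_{\lambda_j}$.

A big class contains a K\"ahler current with analytic singularities whose poles include any given proper analytic subset \cite[Lemma 2.1 and Theorem 3.2]{DP}. Replace each of our currents by a convex combination with such a current, with poles along $M'_{\lambda_j}\setminus Y$ and with small weight. This moves $y_j$ arbitrarily little. The currents now have the form $\omega_{\lambda_j}+dd^c\phi_j$, where $\phi_j$ is a barrier on $(Y,\omega_{\lambda_j})$ and $\kappa_{\lambda_j}+\phi_j$ has exponent $y_j$.

Let $\lambda=\sum t_j\lambda_j$ be a convex combination, and take $h$ from Lemma~\ref{interp}. That lemma shows that $Y\subset X_\lambda$ and, since $h\le0$, that $\phi=h+\sum t_j\phi_j$ is a barrier on $(Y,\omega_\lambda)$. Moreover, near $p$,
\[
\kappa_\lambda+\phi=\sum t_j(\kappa_{\lambda_j}+\phi_j).
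\]
This has exponent $\sum t_jy_j$, with constants independent of the $t_j$. As in Step 1, we obtain all vertices of the slice over $\lambda$ of the hull of the $(\lambda_j,y_j)$. So $C$ is admissible by Lemma~\ref{glue}, and Proposition~\ref{machine} gives the chart.

\medskip\noindent\textbf{Step 4 (combine the charts):}
The chart on $W$ identifies a subset of full measure with the subset $\{(\lambda,y')\in\Delta_1\}$ of $(B\times A)\times(\R^c\times\T^c)$, where $K_\sigma$ acts on the first factor only. Inducing to $K$ identifies a subset of $M$ of full measure with the corresponding subset of $W_0\times\R^c\times\T^c$.

Inserting the chart of Step 1 gives an equivariant chart of full measure with domain
\[
\{(\lambda,y,y'):(\lambda,y)\in\Delta_0,\ (\lambda,y')\in\Delta_1\}.
\]
This open convex set has finite volume, so it is bounded. Let $\Delta_M$ be its closure. In case (ii) it is a polytope.

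It remains to discuss the section. Since $B$ is contractible, it exists exactly when $X\to B$ has a section. This holds if $c=0$, because then $X=B$. It holds if $\dim B\le1$, because local sections can be joined by paths in the connected fibers.

Conversely, consider an equivariant chart of full measure with convex domain. The domain projects onto $B$ under $\mathcal S\circ\mu$, and the Thimm torus $A$ acts freely on the image. The barycenters of the slices then give a section of $X\to B$. \qed

\section{Main Results: The optimal volume of a convex chart}\label{secB}

Theorem~\ref{B} follows from a filling result for the reduced spaces of a proper torus manifold with $d\ge1$.

\begin{proposition}\label{fill}
Let $Q\subset B$ be compact and convex, and suppose that $X\to B$ has a smooth section near $Q$. For every $\eps>0$ there are a smooth function $u\ge v^{1/d}$ on $Q$, a polydisc $\mathbb D\subset\C^d$ of volume at least $1-\eps$, and a smooth family of symplectic embeddings $\mathbb D\to(X_\lambda,\omega_\lambda/u(\lambda))$, $\lambda\in Q$.
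\end{proposition}

\subsection{Proof of Proposition~\ref{fill}}

Fix a small $\eta>0$. Constants in $O(\eta)$ depend only on $k$ and $d$. Choose $u$ with $v^{1/d}\le u\le(1+\eta)v^{1/d}$, and write $\omega_\lambda$ for $\omega_\lambda/u(\lambda)$. Each $X_\lambda$ now has volume $1-O(\eta)$.

\medskip\noindent\textbf{Step 1 (a family of large smooth balls):}
Let $D\subset\R^{2d}$ be the open unit ball, and fix $q\notin\overline D$. A thin tubular neighborhood of the section gives embeddings $e_\lambda\colon\R^{2d}\to X_\lambda$ with images of volume less than $\eta$. By Lemma~\ref{tight} there is a compact set $C\subset X$ over $Q$, disjoint from the balls $e_\lambda(\overline D)$, with $\Vol(X_\lambda\setminus C)<2\eta$.

The set $X_\lambda\setminus e_\lambda(\overline D)$ is connected. So a fiber preserving diffeomorphism of $X$ which fixes all these balls pointwise can move $e_\lambda(q)$ to any given point of $C\cap X_\lambda$. By compactness, $C$ is covered by finitely many sets
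\[
N_i=\textstyle\bigcup_{\lambda\in O_i}e^i_\lambda(D_i).
\]
Here $O_i\subset\R^k$ is an open coordinate box, $e^i_\lambda\colon\R^{2d}\to X_\lambda$ is a family of embeddings equal to $e_\lambda$ on $\overline D$, and $D_i$ is a ball around $q$. We take $D_i$ so small that $\overline{D_i}\cap\overline D=\emptyset$ and $\Vol e^i_\lambda(D_i)<\eta$ for all $\lambda\in Q$.

Enlarge the boxes slightly so that no two have facets in a common hyperplane. Then there are cut-off functions $\tau_i$, equal to $1$ on $O_i$, such that each $\lambda$ lies in at most $k$ of the sets $\supp\tau_i\setminus O_i$.

Choose an isotopy $\psi_i^t$ of $\R^{2d}$ with $\psi_i^t(D)\subset D$ for all $t$ and $\psi_i^1(D_i)\subset D$: first shrink $D_i$ toward $q$, and then follow a cut-off of the inward radial vector field. Its support can be taken arbitrarily close to $\overline{D_i}\cup[0,q]$. We may therefore assume that the sets $e^i_\lambda(\supp\psi_i\setminus D_i)$ have total volume less than $\eta$. Transport $\psi_i^{\tau_i(\lambda)}$ to $X_\lambda$ by $e^i_\lambda$, and let $\Psi_\lambda$ be the result of applying these maps in order.

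Remove from $C\cap X_\lambda$ the sets $e^i_\lambda(\supp\psi_i\setminus D_i)$, and the at most $k$ balls $e_\lambda^i(D_i)$ with $\lambda\in\supp\tau_i\setminus O_i$. A remaining point stays fixed until the first $i$ for which it lies in $N_i$. It is then moved into $e_\lambda(D)$, and it remains there. So $\Psi_\lambda^{-1}e_\lambda(D)$ misses volume at most $(k+3)\eta$.

Pulling back by $\Psi_\lambda^{-1}e_\lambda$, we may assume that the $\omega_\lambda$ are forms on $\R^{2d}$ for which $D$ has volume $1-O(\eta)$. If $d=1$, Moser's theorem for a family of area forms on a disc finishes the proof. Assume $d\ge2$.

\medskip\noindent\textbf{Step 2 (a family of cubes):}
For small $\ell$, let $E=[-\ell/2,\ell/2]^{2d-2}\times[0,\ell]^2$, and let $E^+$ be the concentric open cube of side $(1+\eta)\ell$. We construct finitely many families of embeddings $r_{a,\lambda}\colon E^+\to D$, $\lambda\in Q$, with disjoint images, and relatively open sets $Q_a\subset Q$, such that:
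\begin{enumerate}
\item[(1)] $r_{a,\lambda}^*\omega_\lambda$ is standard on a fixed neighborhood of $0$ for all $\lambda$, and on all of $E^+$ for $\lambda\in Q_a$;
\item[(2)] $\ell^{2d}\cdot\#\{a:\lambda\in Q_a\}\ge1-O(\eta)$ for all $\lambda$.
\end{enumerate}

Since $Q\times\overline D$ is contractible, there are Darboux charts $\chi_{\lambda,p}$ for $\omega_\lambda$, centered at $p\in\overline D$, of uniform size and smooth in $(\lambda,p)$. Take a fine cubical grid. For a cell $p+\Pi$ in $D$, with $\Pi$ an open cube centered at $0$, put $\Pi_\lambda=(1-\eta)(d_0\chi_{\lambda,p})^{-1}\Pi$. If the grid is fine enough, $\chi_{\lambda,p}$ maps $\Pi_\lambda$ into the cell, and these images have total volume $1-O(\eta)$. So it suffices to fill one family of parallelepipeds $\Pi_\lambda$ in standard $\R^{2d}$, up to a proportion $O(\eta)$.

Choose a smooth family of diffeomorphisms $\varrho_\lambda\colon\R^{2d}\to\Pi_\lambda$ equal to the identity on $(1-\eta)\Pi_\lambda$. Let $p_a$ be the points of the lattice $(1+2\eta)\ell\,\Z^{2d}$ in $\bigcup_\lambda\Pi_\lambda$, and put
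\[
Q_a=\{\lambda:p_a+\overline{E^+}\subset(1-2\eta)\Pi_\lambda\}.
\]
Then (2) holds for small $\ell$. Choose cut-off functions $\tau_a$ equal to $1$ on $Q_a$ and supported where $p_a+\overline{E^+}\subset(1-\eta)\Pi_\lambda$. Let $\varkappa_t\colon E^+\to E^+$ be an isotopy of embeddings, equal to the identity near $0$, with $\varkappa_1=\mathrm{id}$ and $\varkappa_0(E^+)$ very small. Set
\[
r_{a,\lambda}=\varrho_\lambda(p_a)+\varkappa_{\tau_a(\lambda)}.
\]
Property (1) is clear. The points $\varrho_\lambda(p_a)$ are distinct, and for $\lambda\in\supp\tau_a$ none of the others lies in $p_a+\overline{E^+}$. By compactness, the images are disjoint and lie in $\Pi_\lambda$ once $\varkappa_0(E^+)$ is small enough.

By compactness again, (2) still holds with the $Q_a$ replaced by suitable compact subsets $Q'_a\subset Q_a$.

\medskip\noindent\textbf{Step 3 (a connecting band):}
Fix $\lambda_0\in Q$. By isotopy extension along the rays from $\lambda_0$, we may assume that $r_{a,\lambda}=r_a$ is independent of $\lambda$ near $E$. Choose an embedded arc $\Gamma$ which meets each $r_a(E)$ exactly at $r_a(0)$, and near this point is the image of the line $\{0\}\times\{(t,-t)\}$.

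Choose tubular coordinates in which $\Gamma$ is a segment in $\{0\}\times\R^2$. We require that they agree with $r_a$ near $r_a(0)$, up to a rigid motion of $\R^2$, and that $\omega_{\lambda_0}$ is standard at the points of $\Gamma$. This is possible because the stabilizer of a non-zero vector in the linear symplectic group is connected.

Apply Moser's argument near $\Gamma$, first to the linear path from the standard form to $\omega_{\lambda_0}$, and then to the path $\omega_{\lambda_0+t(\lambda-\lambda_0)}$. The primitives given by the relative Poincar\'e lemma vanish on $\Gamma$ and near the points $r_a(0)$. We obtain a smooth family of symplectic embeddings
\[
g_\lambda\colon I\times S\to(\R^{2d},\omega_\lambda),
\]
for every sufficiently thin band $S\subset\R^2$ around the segment and every sufficiently small open cube $I\subset\R^{2d-2}$ centered at $0$. They agree with $r_a$ near $r_a(0)$, and elsewhere they avoid the cubes $r_a(E)$.

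\medskip\noindent\textbf{Step 4 (folding in one cube):}
Choose a rectangle $R\subset(0,\ell)^2$ of area $(1-\eta)\ell^2$. Inside $(0,\ell)^2$, attach to it two disjoint thin bands $H_0,H_1$, each with both ends on $\partial R$. Take $S$ so thin that, near the corner $0$, it avoids $R\cup H_0\cup H_1$. Join $S$ to $R$ by a further strip which avoids $H_0$ and $H_1$.

Divide $[-\ell/2,\ell/2]^{2d-2}$ into small congruent cubes $w_j+I$, $j=1,\dots,l$. Arrange that one of them is $I$ and that consecutive ones share a facet. Take copies $R_1,\dots,R_l$ of $R$, and join $R_j$ to $R_{j+1}$ by a copy of $H_{j\bmod2}$. The resulting surface $\Sigma_0$ is a disc.

Map $I\times R_j$ into $E$ by translating the first factor by $w_j$. On the $j$-th band use area preserving coordinates $(p,q)$, with $p$ running along the band, and the map
\[
(z,p,q)\mapsto\big(z+w_j+\beta(p)w,\ p,\ q-\beta'(p)\,\omega_0(w,z)\big),\qquad w=w_{j+1}-w_j.
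\]
Here $\omega_0$ is the standard form on $\R^{2d-2}$, and $\beta$ increases from $0$ to $1$ and is constant near the ends. This map is symplectic.

The displacement in $q$ tends to zero with the size of $I$, so the image lies over a slight widening of $H_{j\bmod2}$. Bands of the same parity use disjoint pairs of small cubes. We have therefore embedded $I\times\Sigma_0$ symplectically in $E$, with volume at least $(1-\eta)\ell^{2d}$. Attach the further strip to the sheet with $w_j=0$.

\medskip\noindent\textbf{Step 5 (switch the cubes on and off):}
Let $\Sigma$ be the disc formed by $S$ and one such branch for each $a$. Let $\Sigma_\lambda$ be the union of $S$ and the branches with $\lambda\in Q_a$. By Steps 3 and 4, the products $I\times\Sigma_\lambda$ embed symplectically in $(\R^{2d},\omega_\lambda)$, smoothly in $\lambda$.

For each $a$ choose an isotopy of embeddings $\Sigma\to\Sigma$, supported near the branch $a$, which pulls this branch into $S$. Run it for a time which is a smooth function of $\lambda$, equal to $0$ on $Q'_a$ and to $1$ near $Q\setminus Q_a$. We obtain a smooth family of discs in $\Sigma_\lambda$ containing every branch with $\lambda\in Q'_a$.

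By (2), their areas are at least $(1-O(\eta))/\Vol(I)$. By Moser's theorem they contain a smooth family of standard discs of one fixed area of this size. Finally, $I$ is symplectomorphic to a polydisc. \qed

\subsection{Proof of Theorem~\ref{B}}

We work on $\widehat W$. Let $\Delta$ be the convex domain of a chart. Its slices satisfy $|\Delta_\lambda|\le v(\lambda)$, and $f=|\Delta_\lambda|^{1/d}$ is concave by the Brunn--Minkowski inequality. The barycenters of the slices show that compact convex subsets of the projection of $\Delta$ are liftable. So the volume of $\Delta$ is at most \eqref{sup}.

Conversely, take $(Q,f)$ as in \eqref{sup}. After shrinking $Q$ slightly, there is a smooth section near $Q$. Apply Proposition~\ref{fill}, and let $\square=\prod(0,a_i)$ be the open moment image of $\mathbb D$. Since $f\le u$, Lemma~\ref{lift} gives a chart with domain
\[
\{(\lambda,y):\lambda\in\mathring Q,\ y\in f(\lambda)\,\square\}.
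\]
This set is convex and has volume at least $(1-\eps)\int_Qf^d$. It contains polytopes of almost the same volume. This proves the formula, and also the sufficiency of the two conditions.

Suppose finally that $\int_{Q_i}f_i^d\to\Vol(M)=\int_Bv$. Every compact convex $Q\subset B$ lies in $Q_i$ for large $i$. Otherwise $Q_i$ would miss a half-ball of fixed radius centered in $Q$, on which $v$ is bounded below. So $Q$ is liftable. A subsequence of the $f_i$ converges almost everywhere to $v^{1/d}$. This function therefore satisfies the midpoint concavity inequality for almost all pairs of points. Being continuous, it is concave. \qed

\section{Main Results: Counterexamples}\label{secC}

In this section $K$ is a torus, so a chart is equivariant exactly when it is $K$-equivariant.

\subsection{Proof of Theorem~\ref{C}(a)}

Let $x$ be the moment map of the toric manifold $(S^2)^3$ with image $P=\prod_{i=1}^3[-b_i,b_i]$, where $b_i=1+i/4$. Multiply by the unit sphere $\{u\in\R^3:|u|=1\}$, with rotation invariant form of area $2$. On $\{x\ne0\}$ put $\hat x=x/|x|$ and $H=1+\langle u,\hat x\rangle$.

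The flow of $H$ preserves $x$ and rotates $u$ about $\hat x$ with period one. It moves the $i$-th angle with velocity $\langle u,\partial_i\hat x\rangle$. This has mean zero, since $\partial_i\hat x\perp\hat x$, and it vanishes when $u=\pm\hat x$. So $(x,H)$ generates a $\T^4$-action on $\{x\ne0\}$, with the stabilizers prescribed by the polytope $P\times[0,2]$.

Perform the symplectic cuts $H\ge\pm x_i-1$, $i=1,2,3$. They take place away from $x=0$. The numbers $0,b_1-1,b_2-1,b_3-1,2$ are distinct. So at any point of the cut polytope at most one of the following occurs: $H=0$, $H=2$, or $H=|x_i|-1=b_i-1$ for one $i$. Hence the normals of the facets through that point, which are among $\pm e_4$, $\pm e_i$, $e_4\pm e_i$, are part of a basis of $\Z^4$. The cut is therefore a smooth compact Hamiltonian $\T^3$-manifold $M$ of dimension $8$. Its density $v=2-\max(0,|x_1|-1,|x_2|-1,|x_3|-1)$ is concave.

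Let $Q=[-1,1]^3$. Over $Q$, the cuts affect only the points with $x\in\partial Q$ and $u=-\hat x$. The circle generated by $H$ fixes such a point, and a circle generated by some $H\mp x_i$ is collapsed. So these points are not free for $\T^3$.

A section over $Q$ through free orbits would thus give a continuous map $u\colon Q\to S^2$ with $u\ne-\hat x$ on $\partial Q$. Then $u|_{\partial Q}$ would be homotopic to $\hat x$, which has degree one. This is impossible. So $Q$ is not liftable, and Theorem~\ref{B} applies. \qed

\subsection{Proof of Theorem~\ref{C}(b)}

\noindent\textbf{Step 1 (the density):}
Put $\alpha=1/9$. For a positive function $g$ defined near $0$, consider $f(t,\lambda)=t^\alpha g(s)$, where $t>0$ and $s=t\lambda$. Then
\[
f_{tt}=t^{\alpha-2}\big(\alpha(\alpha-1)g+2\alpha sg'+s^2g''\big),\quad
f_{t\lambda}=t^\alpha\big((1+\alpha)g'+sg''\big),\quad
f_{\lambda\lambda}=t^{\alpha+2}g''.
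\]
The Hessian determinant is $t^{2\alpha}\mathcal D(s)$, where
\[
\mathcal D=-\alpha(1-\alpha)gg''-2sg'g''-(1+\alpha)^2(g')^2.
\]
Set $g(0)=g'(0)=1$. The derivative $\mathcal D^{(j)}(0)$ equals $-\alpha(1-\alpha)g^{(j+2)}(0)$ plus terms in lower derivatives. So we can choose a rational $4$-jet of $g$ with $\mathcal D(0)=\mathcal D'(0)=0<\mathcal D''(0)$.

Let $h$ be the Taylor polynomial of degree four of $g^9$. Rescaling $s$ by a positive integer preserves the conditions on $\mathcal D$, so we may assume that $h$ has integer coefficients. Now replace $g$ by $h^\alpha$. For small $\eps$, the function $f=(t\,h(t\lambda))^{1/9}$ is concave on $B=(0,\eps)\times(-\eps,\eps)$.

At $(t,0)$ the Hessian of $f$ has the null vector $(bt^2,1)$, where $b=(1+\alpha)g'(0)/(\alpha(1-\alpha))$. Let $\gamma_t(r)=(t+bt^2r,r)$. The second derivative of $f\circ\gamma_t$ vanishes at $r=0$, and by concavity so does the third. Hence
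\begin{equation}\label{flat}
f(\gamma_t(r))=(1+\kappa tr)\,t^\alpha+O(r^4),\qquad\kappa=\frac{2g'(0)}{1-\alpha}\ne0,\qquad2b-\kappa=\frac\kappa\alpha.
\end{equation}
Here and below, estimates are uniform for $t$ in compact subsets of $(0,\eps)$.

\medskip\noindent\textbf{Step 2 (the manifold):}
Using a companion matrix, write $h(s)=\det(I+s\mathsf C)$ with $\mathsf C$ an integer $4\times4$ matrix. Put
\[
\mathsf A=\begin{pmatrix}I&t\mathsf C\\-\lambda I&I\end{pmatrix},\qquad
\sum_{i,j=1}^8\mathsf A_{ij}\,dp_i\wedge dq_j=\omega_0+t\omega_1+\lambda\omega_2\in\Omega^2(\T^{16}).
\]
This form has volume $\det\mathsf A=h(t\lambda)$, and $\omega_1,\omega_2$ are integral. Let $\mathcal E\to\T^{16}$ be a principal $\T^2$-bundle with a connection $\Theta$ of curvature $(\omega_1,\omega_2)$.

Let $\T^2$ act on $F=\mathbb{CP}^2\times S^2$, by scalar multiplication on $\C^2\subset\mathbb{CP}^2$ and by rotation of $S^2$. Scale $\omega_F$ so that the moment map $(t,\lambda)$ has image $\overline B$. For small $\eps$, the form
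\[
\omega_0+\omega_F+d\langle(t,\lambda),\Theta\rangle
\]
descends to a symplectic form on the $22$-manifold $M=\mathcal E\times_{\T^2}F$.

The reduced space at $(t,\lambda)\in B$ is the product of a sphere of area $t$ and $(\T^{16},\omega_0+t\omega_1+\lambda\omega_2)$. So $d=9$ and $v^{1/9}=f$ is concave. Over $B$ the action is free and the moment map is a fiber bundle, so it has a section. By Theorem~\ref{B}, the supremum \eqref{sup} equals $\Vol(M)$.

\medskip\noindent\textbf{Step 3 (rigidity of the slices):}

\begin{lemma}\label{rigid}
Let $\Delta\subset B\times\R^9$ be open and convex, with slices of volume $f^9$. For every direction $e_0$, the longest chord of $\Delta_{(t,0)}$ parallel to $e_0$ has length proportional to $t^\alpha$.
\end{lemma}

\begin{proof}
Apply Steiner symmetrization to $\Delta$ along $e_0$, and then along the other vectors of an orthonormal basis of $\R^9$. This preserves convexity, the volumes of the slices and the chord length in question. The slices become centrally symmetric. For a unit vector $e$, let $\rho_e(t,\lambda)$ be the radial function of the slice in direction $e$. The chord length is $2\rho_{e_0}$. The functions $\rho_e$ are concave. On compact subsets of $B$ they are uniformly Lipschitz and bounded away from zero.

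Let $S_r$ be the slice over $\gamma_t(r)$, and put $a_r=1+\kappa tr$. Since $S_0+S_r\subset2S_{r/2}$, equation \eqref{flat} gives
\[
|S_0+S_r|^{1/9}\le|S_0|^{1/9}+|S_r|^{1/9}+O(r^4).
\]
By \cite{FMP}, convex bodies of comparable volume with relative Brunn--Minkowski deficit $\beta$ differ in relative volume $O(\sqrt\beta)$, after scaling to equal volume and translating. For centrally symmetric bodies the best translation is zero, by Brunn's theorem. Thus the functions
\[
\epsilon_e(r)=\rho_e(\gamma_t(r))-a_r\rho_e(t,0)
\]
satisfy $\int|\epsilon_e(r)|\,de=O(r^2)$.

Each $\epsilon_e$ is concave and vanishes at $0$. The estimate shows that for almost all $e$ both one-sided derivatives at $0$ vanish, so $\epsilon_e\le0$. Also $\epsilon_e=O(r)$ uniformly, so $\int\epsilon_e^2\,de=O(|r|^3)$. Expanding $|S_r|=\frac19\int\rho_e(\gamma_t(r))^9\,de$ and using \eqref{flat}, we get $\int\rho_e(t,0)^8\epsilon_e\,de=O(|r|^3)$. As $\epsilon_e\le0$, it follows that $\int|\epsilon_e|\,de=O(|r|^3)$.

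Fix a continuous function $\zeta\ge0$ on the unit sphere. Put $w=\int\zeta(e)\rho_e\,de$ and $w_0(t)=w(t,0)$. Then $w$ is concave, and
\begin{equation}\label{cubic}
w(\gamma_t(r))=(1+\kappa tr)\,w_0(t)+O(|r|^3).
\end{equation}
Let $t$ be a point where $w_0$ has a second order expansion; almost every point does. Let $\mathcal L$ be an affine function supporting $w$ at $(t,0)$. The convex function $\mathcal L-w\ge0$ is $O(\tau^2)$ at $(t+\tau,0)$. By \eqref{cubic} and non-negativity, $\mathcal L(\gamma_t(r))=(1+\kappa tr)w_0(t)$. So $\mathcal L-w$ is $O(|r|^3)$ at $\gamma_t(r)$.

The point $\gamma_{t+\tau}(r)$ is the midpoint of $\gamma_t(2r)$ and a point $(t+O(\tau),0)$. By convexity, $\mathcal L-w=O(|r|^3+\tau^2)$ there. On the other hand, \eqref{cubic} at $t+\tau$ gives
\[
(\mathcal L-w)(\gamma_{t+\tau}(r))=r\tau\big((2b-\kappa)\,t\,w_0'(t)-\kappa w_0(t)\big)+O(|r|^3+\tau^2).
\]
Take $\tau=r^{3/2}$ and let $r\to0^+$. The bracket must vanish, so $tw_0'=\alpha w_0$ almost everywhere by \eqref{flat}. Since $w_0$ is locally Lipschitz, it is proportional to $t^\alpha$. As $\zeta$ is arbitrary and $\rho_e$ is continuous in $e$, the same holds for $\rho_{e_0}(t,0)$.
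\end{proof}

\noindent\textbf{Step 4 (non-squeezing):}
Suppose that $\Delta$ has the property in Theorem~\ref{C}(b). Its slices have volume at most $v$, and its total volume is $\int_Bv$. By convexity and continuity, every slice has volume exactly $v=f^9$.

By Lemma~\ref{rigid}, the difference body $\Delta_{(t,0)}-\Delta_{(t,0)}$ is $t^{1/9}$ times a fixed body. The inradius of a convex body is bounded below by a dimensional constant times its minimal width. So $\Delta_{(t,0)}$ contains a closed coordinate cube of side $c_1t^{1/9}$, with $c_1>0$ independent of $t$.

For each $t$ this cube lies in $\Delta(\delta)$ for some $\delta>0$. Its product with $\T^9$ therefore embeds symplectically in the reduced space $S^2\times\T^{16}$, whose sphere has area $t$. That product consists of nine annuli of area $c_1t^{1/9}$, so it contains a symplectic ball of capacity $c_1t^{1/9}/2$. By Gromov's non-squeezing theorem \cite{Gr}, a ball in this $S^2\times\T^{16}$ has capacity at most $t$. For small $t$ this is a contradiction. \qed

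\end{document}
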